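# The self-overlap in vector spin glasses, directly from the Parisi formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-B. Chen proved that, in a convex vector spin glass with self-overlap correction, the self-overlap concentrates at a deterministic matrix $z$, and that the Parisi formula can be restricted to paths ending at $z$. His proof of the second statement reruns the cavity proof of the Parisi formula. We prove the whole theorem using the Parisi formula only as a numerical identity. The cavity argument is replaced by one first-order variation in a finite-dimensional minimization problem.

## 1. Introduction

### 1.1 The theorem

Let $\mathbf S$ be the space of symmetric $D\times D$ matrices, $\mathbf S_+$ the positive semidefinite cone, and $\preceq$ the associated order. We write $a\cdot b$ for the entrywise inner product and $|a|=\sqrt{a\cdot a}$.

Let $P_1$ be a probability measure on the unit ball of $\mathbb R^D$. Under $P_N$, the columns of $\sigma\in\mathbb R^{D\times N}$ are i.i.d. with law $P_1$. The *self-overlap* $R_N=\sigma\sigma^\top/N$ satisfies $|R_N|\le1$.

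Let $H_N$ be a centered Gaussian process with $\mathbb E H_N(\sigma)H_N(\sigma')=N\xi(\sigma\sigma'^\top/N)$. As in [2], we assume the following of $\xi:\mathbb R^{D\times D}\to\mathbb R$.

- **(H1)** $\xi$ is differentiable and $\nabla\xi$ is locally Lipschitz.
- **(H2)** $\xi\ge0$ on $\mathbf S_+$, $\xi(0)=0$, and $\xi(a)=\xi(a^\top)$.
- **(H3)** If $a,b\in\mathbf S_+$ and $a\succeq b$, then $\xi(a)\ge\xi(b)$ and $\nabla\xi(a)\succeq\nabla\xi(b)$.

For $x\in\mathbf S$, set
$$
\phi_N(x)=\frac1N\log\int\exp\Big(H_N(\sigma)-\frac N2\xi(R_N)+Nx\cdot R_N\Big)\,dP_N(\sigma),\qquad F_N(x)=\mathbb E\phi_N(x),
$$
and let $\langle\cdot\rangle_x$ be the corresponding Gibbs average.

Let $\Pi$ be the set of left-continuous paths $[0,1]\to\mathbf S_+$ that are nondecreasing for $\preceq$, and let $\Pi(z)=\{\pi\in\Pi:\pi(1)=z\}$. By (H1)–(H3), $\nabla\xi\circ\pi\in\Pi$ whenever $\pi\in\Pi$.

Let $\mathfrak R$ be the Ruelle probability cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$ under $\mathbb E\mathfrak R^{\otimes2}$, with $\alpha\wedge\alpha=1$. Given $\mathfrak R$ and $q\in\Pi$, let $w^q$ be the centered $\mathbb R^D$-valued Gaussian process with covariance $q(\alpha\wedge\alpha')$. With $\theta(a)=a\cdot\nabla\xi(a)-\xi(a)$, define
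$$
\psi(q,x)=\mathbb E\log\iint\exp\Big(w^q(\alpha)\cdot\tau+\big(x-\tfrac12q(1)\big)\cdot\tau\tau^\top\Big)\,dP_1(\tau)\,d\mathfrak R(\alpha),
$$
$$
\mathscr P(\pi,x)=\psi(\nabla\xi\circ\pi,x)+\frac12\int_0^1\theta(\pi(s))\,ds,\qquad \mathscr P(x)=\inf_{\pi\in\Pi}\mathscr P(\pi,x).
$$

**Theorem** (Chen [2, Theorem 1.1]). *Suppose that $\xi$ is convex on $\mathbf S_+$. Then $\mathscr P$ is differentiable at every $x\in\mathbf S$, the matrix $z=\nabla\mathscr P(x)$ lies in $\mathbf S_+$, and*

(i) $\displaystyle\lim_{N\to\infty}\mathbb E\langle R_N\rangle_x=z$;

(ii) $\displaystyle\lim_{N\to\infty}\mathbb E\big\langle|R_N-\mathbb E\langle R_N\rangle_x|\big\rangle_x=0$;

(iii) $\displaystyle\lim_{N\to\infty}F_N(x)=\inf_{\pi\in\Pi(z)}\mathscr P(\pi,x)$.

### 1.2 Previous proofs

In [2], differentiability is proved by the standard argument for the Parisi formula (see Panchenko [9] and [10, Section 3.7]). Part (ii) is proved by estimating the thermal and disorder fluctuations separately. Chen and Issa [5] later combined differentiability with the Gärtner–Ellis theorem to get a quenched large deviation principle for bounded empirical averages, including $R_N$. This gives the shortest route to (i) and (ii) that I know. Section 2 is a compressed version of these arguments, and I claim no new idea there.

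The hard part is (iii). Its proof in [2, Proposition 2.5] repeats the lower bound of [1] while tracking the self-overlap. It uses:

- a perturbed Hamiltonian, for which (i) and (ii) must also be proved;
- the Aizenman–Sims–Starr scheme;
- the Ghirlanda–Guerra identities;
- Panchenko's synchronization theorem [11], which rests on ultrametricity;
- approximation of the limiting overlap array by cascades.

I know of no proof of (iii) in this generality that avoids these steps. The related critical-point representation of Chen and Mourrat [3, Theorem 1.2] is also proved by cavity computations. Optimizers of enriched models with strictly convex $\xi$ are studied in [4].

### 1.3 What is new

We prove (iii) with none of the five steps above. The idea is as follows. The derivative of $-2\psi$ in $q$, taken at $\nabla\xi\circ\pi$, is a nondecreasing path $p$ bounded by $\nabla_x\mathscr P(\pi,x)$. This bound is close to $z$ when $\pi$ is nearly optimal. Moving $\pi$ towards $p$ does not increase the Parisi functional to first order. So an arbitrarily small penalty on $\lambda_{\max}(\pi(1)-z)$ forces $\pi(1)$ to lie almost below $z$.

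The argument needs no strict convexity, no second derivative of $\xi$, and no nondegeneracy of $P_1$. It also produces a minimizer $\pi^*\in\Pi$ of $\mathscr P(\cdot,x)$ with $\pi^*\preceq z$.

### 1.4 Results used without proof

We use three published facts about the model and the cascade. No result proved in [2] is used.

**(A) The Parisi formula.** *If $\xi$ is convex on $\mathbf S_+$, then $F_N(x)\to\mathscr P(x)$ for every $x\in\mathbf S$.*

This is [3, Corollary 8.3 and Remark 8.5], and it is [1, Theorem 1.1] when $\xi$ is convex on all of $\mathbb R^{D\times D}$. These are stated at $x=0$; the general case follows by tilting $P_1$ by $e^{x\cdot\tau\tau^\top}$. Fact (A) is also the starting point of [2], and we take it exactly as it is quoted in [2, (1.3)]. (The paper [3] is written for $\xi$ given by a power series. Our deduction does not use this.)

**(B) Gaussian concentration** [10, Theorem 1.2]. *If $b>0$ bounds $\xi$ on $\{a\in\mathbf S_+:|a|\le1\}$, then for all $x\in\mathbf S$ and $v>0$,*
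$$
\mathbb P\big(|\phi_N(x)-F_N(x)|\ge v\big)\le2e^{-Nv^2/(4b)}.
$$

**(C) The cascade recursion** ([10, Theorem 2.9]; see [3, Section 4] for the passage from $\mathfrak R$ to a finite cascade). For a grid $0=m_0<m_1<\dots<m_{k+1}=1$, let $\Pi_m\subset\Pi$ be the set of paths that take a constant value $q_j$ on each $(m_j,m_{j+1}]$, with $q(0)=q_0$. We call these *step paths*.

For $q\in\Pi_m$, put
$$
c_0=q_0,\qquad c_j=q_j-q_{j-1}\quad(1\le j\le k),\qquad u=x-\tfrac12q_k.
$$
Let $g_j=\sqrt{c_j}\,\gamma_j$, where $\gamma_0,\dots,\gamma_k$ are independent standard Gaussian vectors in $\mathbb R^D$. For $h\in\mathbb R^D$, define
$$
\begin{aligned}
X_k(h)&=\log\int e^{h\cdot\tau+u\cdot\tau\tau^\top}dP_1(\tau),\\
X_{j-1}(h)&=\frac1{m_j}\log\mathbb E\,e^{m_jX_j(h+g_j)}\qquad(1\le j\le k),\\
X_{-1}(h)&=\mathbb E X_0(h+g_0).
\end{aligned}\tag{1}
$$
*Then $\psi(q,x)=X_{-1}(0)$.*

From now on, $\xi$ is convex on $\mathbf S_+$ and $x\in\mathbf S$ is fixed.

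## 2. Differentiability and concentration

For $\pi\in\Pi$, write $z_\pi=\nabla_x\mathscr P(\pi,x)$.

**Lemma 1.** *The function $\mathscr P$ is differentiable at $x$. With $z=\nabla\mathscr P(x)$, for all $\pi\in\Pi$ and $y\in\mathbf S$,*
$$
\tfrac12|z_\pi-z|^2\le\mathscr P(\pi,x)-\mathscr P(x),\tag{2}
$$
$$
0\le\mathscr P(x+y)-\mathscr P(x)-z\cdot y\le\tfrac12|y|^2.\tag{3}
$$

*Proof.* Each $F_N$ is convex by Hölder's inequality, and $|F_N(y)|\le|y|+b/2$ by Jensen's inequality. By (A), $\mathscr P$ is finite and convex. Let $z$ be a subgradient of $\mathscr P$ at $x$.

The second derivative of $r\mapsto\mathscr P(\pi,x+ry)$ is an averaged Gibbs variance of $y\cdot\tau\tau^\top$, so it is at most $|y|^2$. Hence
$$
\mathscr P(x)+z\cdot y\le\mathscr P(x+y)\le\mathscr P(\pi,x+y)\le\mathscr P(\pi,x)+z_\pi\cdot y+\tfrac12|y|^2.
$$
Taking $y=z-z_\pi$ gives (2). Thus $z_\pi\to z$ along a minimizing sequence of paths. Passing to the limit in the same display gives (3), which shows that $\mathscr P$ is differentiable at $x$ with gradient $z$. ∎

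**Proof of (i) and (ii).** Let $e\in\mathbf S$ have norm $1$, and let $t>0$. By Markov's inequality,
$$
\big\langle\mathbf 1_{\{e\cdot(R_N-z)\ge t\}}\big\rangle_x\le\exp\Big(N\big[\phi_N(x+te)-\phi_N(x)-te\cdot z-t^2\big]\Big).
$$
By (A) and (B), outside an event of probability exponentially small in $N$, we have $|\phi_N-\mathscr P|\le t^2/8$ at both $x$ and $x+te$. By (3), the bracket is then at most $t^2/2+t^2/4-t^2=-t^2/4$.

Apply this to the elements of an orthonormal basis of $\mathbf S$ and to their negatives. It follows that $\mathbb E\langle\mathbf 1_{\{|R_N-z|\ge\eta\}}\rangle_x$ decays exponentially for every $\eta>0$. Since $R_N$ is bounded, $\mathbb E\langle|R_N-z|\rangle_x\to0$. This gives (i) and (ii). ∎

## 3. The one-spin functional

The two lemmas of this section are known in substance; see [8] for scalar spins and [3, Proposition 5.1] for vector spins. We prove them in the form we need. Write $\psi(q)=\psi(q,x)$, and for paths $f,g$ write $(f,g)=\int_0^1f(s)\cdot g(s)\,ds$.

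**Lemma 2.** *Fix a grid $m$. There is a continuous map $q\mapsto p[q]$ from $\Pi_m$ to itself such that*
$$
\sup_s|p[q](s)|\le1,\qquad p[q](1)\preceq\nabla_x\psi(q,x),\tag{4}
$$
*and, for all $q,q'\in\Pi_m$,*
$$
\psi(q')-\psi(q)=-\frac12\int_0^1\big(p[q+r(q'-q)],\,q'-q\big)\,dr.\tag{5}
$$

*Proof.* We use (1) and regard $\Psi=X_{-1}(0)$ as a function of $(c_0,\dots,c_k,u)$. A gradient without subscript is taken in $h$.

The derivatives of $X_k$ in $(h,u)$ are cumulants of bounded functions of $\tau$, and $|\nabla X_k|\le1$. By induction, each $X_j$ is $1$-Lipschitz in $h$ and has bounded derivatives of every positive order in $(h,u)$. By dominated convergence, $X_j$ and these derivatives are jointly continuous in $(h,u,c)$. These bounds justify the differentiations below.

*The path $p[q]$.* Let $h_{-1}=0$, $h_j=g_0+\dots+g_j$, and let $\mathcal F_j$ be generated by $\gamma_0,\dots,\gamma_j$. By (1), the weight
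$$
W_j=\exp\big(m_j[X_j(h_j)-X_{j-1}(h_{j-1})]\big)
$$
satisfies $\mathbb E[W_j\mid\mathcal F_{j-1}]=1$. So $W_0\cdots W_k$ is a probability density. Write $\widehat{\mathbb E}$ for the expectation it defines. Differentiating (1) gives
$$
(\partial X_{j-1})(h_{j-1})=\widehat{\mathbb E}\big[(\partial X_j)(h_j)\mid\mathcal F_{j-1}\big],\tag{6}
$$
where $\partial$ is a first derivative in $h$, in $u$, or in some $c_l$ with $l>j$.

In particular, $M_j=\nabla X_j(h_j)$ is a martingale under $\widehat{\mathbb E}$, with $|M_j|\le1$. Put
$$
p_j=\widehat{\mathbb E}\,M_jM_j^\top,\qquad A_j=\widehat{\mathbb E}\,\nabla^2X_j(h_j).
$$
Then $|p_j|\le1$, and orthogonality of martingale increments gives $0\preceq p_0\preceq\dots\preceq p_k$. Let $p[q]\in\Pi_m$ be the path with values $p_0,\dots,p_k$. It is continuous in $q$ by dominated convergence, because $W_j\le Ce^{C|\gamma_j|}$ locally uniformly in $q$.

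From the definition of $X_k$, we have $\nabla^2X_k\succeq0$ and $\nabla_uX_k=\nabla^2X_k+\nabla X_k\nabla X_k^\top$. So (6) gives
$$
\nabla_x\psi=\nabla_u\Psi=A_k+p_k\succeq p_k.\tag{7}
$$
This proves (4).

*The derivative in $q$.* Assume first that every $c_j$ is positive definite. For $1\le j\le k$, the function $U=e^{m_jX_{j-1}}$ is a Gaussian convolution of $e^{m_jX_j}$, so it solves the heat equation:
$$
2\nabla_{c_j}U=\nabla^2U=\mathbb E\big(\nabla^2e^{m_jX_j}\big)(\,\cdot+g_j).
$$
Divide by $m_jU$ and use $\nabla^2e^{mX}=me^{mX}(\nabla^2X+m\nabla X\nabla X^\top)$. This shows that $\nabla_{c_j}X_{j-1}$ is bounded and continuous. Evaluating at $h_{j-1}$, applying $\widehat{\mathbb E}$ and using (6), we get
$$
2\nabla_{c_j}\Psi=A_{j-1}+m_jp_{j-1}=A_j+m_jp_j.\tag{8}
$$
Likewise $2\nabla_{c_0}\Psi=A_0=A_0+m_0p_0$.

By the chain rule, $\nabla_{q_j}\psi=\nabla_{c_j}\Psi-\nabla_{c_{j+1}}\Psi$ for $j<k$, and $\nabla_{q_k}\psi=\nabla_{c_k}\Psi-\frac12\nabla_u\Psi$. Since $m_{k+1}=1$, equations (7) and (8) give, in both cases,
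$$
2\nabla_{q_j}\psi=(A_j+m_jp_j)-(A_j+m_{j+1}p_j)=-(m_{j+1}-m_j)\,p_j.
$$
This proves (5) when the increments $c_j$ of both $q$ and $q'$ are positive definite. In general, add $(j+1)\eta I$ to $q_j$ and $q'_j$, and let $\eta\downarrow0$. Both sides of (5) are continuous, so the identity persists. ∎

**Lemma 3.** *Every path in $\Pi$ is a uniform limit on $(0,1]$ of step paths. If $\pi^n,\pi\in\Pi$ are uniformly bounded and $\pi^n\to\pi$ almost everywhere, then $\mathscr P(\pi^n,x)\to\mathscr P(\pi,x)$.*

*Proof.* Let $q\in\Pi$ and $\eta>0$. By monotonicity and left-continuity, the nonempty sets
$$
\{s\in(0,1]:(i-1)\eta<\operatorname{tr}q(s)\le i\eta\},\qquad i=0,1,2,\dots,
$$
are finitely many intervals, open on the left and closed on the right. On each, replace $q$ by its value at the right endpoint. Since $|a|\le\operatorname{tr}a$ for $a\in\mathbf S_+$, this changes $q$ by at most $\eta$. This proves the first claim.

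For $q,q'\in\Pi$, interpolate with $\sqrt{1-r}\,w^q+\sqrt r\,w^{q'}$, where the two fields are independent given $\mathfrak R$. In the Gaussian integration by parts, the diagonal term cancels the derivative of the correction. What remains is
$$
\frac d{dr}\psi\big((1-r)q+rq'\big)=-\frac12\,\mathbb E\big\langle(q'-q)(\alpha\wedge\alpha')\cdot\tau\tau'^\top\big\rangle,
$$
where $(\tau,\alpha)$ and $(\tau',\alpha')$ are independent samples from the interpolating Gibbs measure. That measure is absolutely continuous with respect to $P_1\otimes\mathfrak R$, so $\alpha\wedge\alpha'>0$ almost surely. Hence $|\psi(q')-\psi(q)|\le\frac12\sup_{(0,1]}|q'-q|$.

For step paths, (4) and (5) on a common grid give
$$
|\psi(q')-\psi(q)|\le\frac12\int_0^1|q'(s)-q(s)|\,ds.
$$
By uniform approximation and the previous bound, this extends to all $q,q'\in\Pi$. The second claim follows by dominated convergence, since $\nabla\xi$ and $\theta$ are continuous. ∎

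## 4. The endpoint

The equation $\pi=p[\nabla\xi\circ\pi]$ is the usual self-consistency equation for Parisi measures (see [6] for scalar spins and [3] for vector spins). We do not need to solve it. We only need to know that moving towards its right-hand side costs nothing to first order.

**Lemma 4.** *Let $\pi\in\Pi_m$, $p=p[\nabla\xi\circ\pi]$ and $\pi^t=(1-t)\pi+tp$. Then, as $t\downarrow0$,*
$$
\mathscr P(\pi^t,x)\le\mathscr P(\pi,x)+o(t).
$$

*Proof.* For $a,a'\in\mathbf S_+$, convexity gives $\xi(a')\ge\xi(a)+\nabla\xi(a)\cdot(a'-a)$. Rearranging this, and also adding it to the same inequality with $a$ and $a'$ exchanged, we get
$$
\theta(a')-\theta(a)\le a'\cdot\big(\nabla\xi(a')-\nabla\xi(a)\big),\qquad(a'-a)\cdot\big(\nabla\xi(a')-\nabla\xi(a)\big)\ge0.\tag{9}
$$

The paths $q=\nabla\xi\circ\pi$ and $q^t=\nabla\xi\circ\pi^t$ lie in $\Pi_m$, and $q^t-q=O(t)$ by (H1). By (5) and the continuity of $p[\cdot]$,
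$$
\psi(q^t)-\psi(q)=-\tfrac12(p,\,q^t-q)+o(t).
$$
Using the first inequality in (9), and then $\pi^t-p=-\frac{1-t}t(\pi^t-\pi)$, we obtain
$$
\mathscr P(\pi^t,x)-\mathscr P(\pi,x)\le\tfrac12(\pi^t-p,\,q^t-q)+o(t)=-\frac{1-t}{2t}(\pi^t-\pi,\,q^t-q)+o(t).
$$
The last inner product is nonnegative by the second inequality in (9). ∎

**Proof of (iii).** We first show that for every $\varepsilon>0$ there is a step path $\pi$ with
$$
\mathscr P(\pi,x)\le\mathscr P(x)+\varepsilon\qquad\text{and}\qquad\pi(1)\preceq z+\sqrt{2\varepsilon}\,I.\tag{10}
$$
We use a small penalty, in the spirit of Ekeland's variational principle [7].

By Lemma 3, there are a grid $m$ and a path $\bar\pi\in\Pi_m$ with $\mathscr P(\bar\pi,x)<\mathscr P(x)+\varepsilon$. The set
$$
K=\big\{\pi\in\Pi_m:|\pi(1)|\le\max(1,|\bar\pi(1)|)\big\}
$$
is a compact convex subset of a finite-dimensional space. The function
$$
\rho(\pi)=\lambda_{\max}\big(\pi(1)-z\big),
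$$
where $\lambda_{\max}$ is the largest eigenvalue, is continuous and convex on $K$.

Let $\pi$ minimize $\mathscr P(\cdot,x)+\delta\rho$ over $K$. We choose $\delta>0$ so small that
$$
\mathscr P(\pi,x)\le\mathscr P(\bar\pi,x)+2\delta\max_K|\rho|\le\mathscr P(x)+\varepsilon.
$$
Take $p$ and $\pi^t$ as in Lemma 4. By (4), $p\in K$, so $\pi^t\in K$. The minimality of $\pi$, Lemma 4 and the convexity of $\rho$ give
$$
0\le\mathscr P(\pi^t,x)-\mathscr P(\pi,x)+\delta\big(\rho(\pi^t)-\rho(\pi)\big)\le\delta t\big(\rho(p)-\rho(\pi)\big)+o(t).
$$
Hence $\rho(\pi)\le\rho(p)$. By (4) we have $p(1)\preceq z_\pi$, so (2) yields
$$
\rho(\pi)\le\rho(p)\le\lambda_{\max}(z_\pi-z)\le|z_\pi-z|\le\sqrt{2\varepsilon}.
$$
This proves (10).

Now let $\pi^n$ satisfy (10) with $\varepsilon=1/n$. These paths are uniformly bounded. Apply Helly's selection theorem to the nondecreasing functions $s\mapsto v^\top\pi^n(s)v$, where $v$ ranges over the coordinate vectors of $\mathbb R^D$ and their pairwise sums. A subsequence of $(\pi^n)$ then converges pointwise to a nondecreasing path. Its left-continuous version $\pi^*\in\Pi$ differs from it at countably many points at most. By (10) and Lemma 3,
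$$
0\preceq\pi^*(s)\preceq z\quad\text{for all }s,\qquad\mathscr P(\pi^*,x)=\mathscr P(x).
$$
In particular, $z\in\mathbf S_+$.

For $0<\eta<1$, the path $\pi^*\mathbf 1_{[0,1-\eta]}+z\mathbf 1_{(1-\eta,1]}$ belongs to $\Pi(z)$. Letting $\eta\downarrow0$ and using Lemma 3, we get
$$
\inf_{\pi\in\Pi(z)}\mathscr P(\pi,x)\le\mathscr P(\pi^*,x)=\mathscr P(x).
$$
The reverse inequality holds because $\Pi(z)\subset\Pi$. Together with (A), this proves (iii). ∎

**Remark.** Chen notes in [2, Remark 1.2] that his proof uses the convexity of $\xi$ only through (A). The same is true of our proof of (i) and (ii). Our proof of (iii) uses this hypothesis of the theorem once more, in (9).
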